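\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}

\title{Optimal effective saturation for unirational varieties}
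\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sofos and Wang proved that a $\Q$-unirational variety has saturation number at most
$10^5d^7\log(2H)$, where $d$ and $H$ are the degree and the height of the product of the forms
that parametrise it. We show that the least function which can replace $10^5d^7$ is
$(d\log\log d)/\log 2+O(d)$. The proof uses sieve weights whose combined level may be far
larger than the level of distribution.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a Diophantine equation has many solutions, one may ask for solutions whose coordinates have few
prime factors. Bourgain, Gamburd and Sarnak~\cite{BGS} gave the question a geometric form by requiring
these solutions to be Zariski dense, and studied it for orbits of groups. For complete intersections
in many variables it can be treated by the circle method, as in the work of Schindler and
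Sofos~\cite{SS}. Strong results are known for some special varieties of small dimension; see
Wang~\cite{W} and Wang--Yao~\cite{WY} for cubic surfaces, and Achenjang--Woo~\cite{AW} for
Pythagorean triples. A recent survey is included in the work of Rydin Myerson~\cite{RM}.

This paper is about arbitrary unirational varieties. For a non-zero integer $a$, let $\Omega(a)$ be
the number of its prime factors counted with multiplicity, and put $\Omega(0)=\infty$.

\begin{definition}[Saturation number]
For a variety $X\subset\P^n$ over $\Q$, we write $r(X)$ for the smallest
$r\in\Z_{\geq0}\cup\{\infty\}$ such that the points of $X(\Q)$ whose coprime integer coordinates
satisfy $\Omega(x_0\cdots x_n)\leq r$ are Zariski dense in $X$. If there is none, $r(X)=\infty$.
\end{definition}

By a \emph{parametrisation} of $X$ we mean a dominant rational map
$(f_0:\ldots:f_n):\P^m\dashrightarrow X$, where the $f_i$ are non-zero integer forms of the same
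positive degree, and we then write $f:=f_0\cdots f_n$. A parametrisation exists exactly when $X$ is
$\Q$-unirational and lies in no coordinate hyperplane; the last condition is necessary for $r(X)$ to
be finite. Sofos and Wang~\cite[Th.~1.2 and~1.4]{SW} proved that smooth varieties of this kind have
finite saturation, and more precisely that
\begin{equation}\label{eq:SW}
r(X)\leq 10^5\deg^7(f)\log(2\|f\|).
\end{equation}
Here $\|f\|$ is the largest modulus of a coefficient of $f$. Smoothness is not essential
(cf.~\cite[Th.~2.4]{RM}) and we do not assume it. We know of no later improvement
of~\eqref{eq:SW}. Our main result gives its optimal form.

\begin{theorem}\label{main}
Let $d\geq4$. Every variety $X$ having a parametrisation with $\deg(f)\leq d$ satisfies
\[
r(X)\leq d\log\log d+O\big(d\log(2\|f\|)\big).
\]
Conversely, there is a smooth variety $X$ having a parametrisation with $\deg(f)\leq d$ and
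$\|f\|=1$ for which $r(X)\geq d\log\log d-O(d)$. The implied constants are absolute.
\end{theorem}

Thus the least function of $d=\deg(f)$ that can stand in place of $10^5d^7$ in~\eqref{eq:SW}, among
non-decreasing ones, is
\[
\frac{d\log\log d}{\log2}+O(d).
\]
The factor $\log\log d$ is needed only when the number of parameters is unbounded.

\begin{theorem}\label{fixed}
Let $d\geq4$ and let $X$ have a parametrisation by $\P^m$ with $\deg(f)\leq d$. Then
$r(X)\ll_m d\log(2\|f\|)$. If $\log\|f\|\leq\sqrt d$, then $r(X)\ll_m d$.
\end{theorem}

Linear growth in $d$ is again optimal: the rational normal curve in $\P^n$ has
$f=(x_0x_1)^{n(n+1)/2}$ and $r(X)=\deg(f)/2$.

\subsection{Separating the degree from the height}
For $d\geq4$ and $H\geq1$, let $R(d,H)$ be the supremum of $r(X)$ over all varieties having a
parametrisation with $\deg(f)\leq d$ and $\|f\|\leq H$. Put
\[
\mathcal L(d):=(\log d)(\log\log d)^{13}.
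\]
Theorem~\ref{main} is a consequence of the following more precise estimate.

\begin{theorem}\label{two}
We have
\[
R(d,H)=d\log\log d+\frac{\log H}{\log2}
+O\Big(d+\min\big\{d\log d,\ \mathcal L(d)\log H\big\}\Big),
\]
with an absolute implied constant. The lower bound holds with error $O(d)$, already for linear
subspaces.
\end{theorem}

For each $\epsilon>0$ this is an asymptotic formula as $d\to\infty$, uniformly for $H$ outside the
range
\[
d(\log d)^{-1-\epsilon}\leq\log H\leq d(\log d)^{1+\epsilon}.
\]
Inside this range we have not determined $R(d,H)$; our bounds there differ by a factor
$O(\log d/\log\log d)$. The usual conjectures on prime values of polynomials predict the error
$O(d)$ for all $H$.

\subsection{Almost prime values of polynomials with many factors}
Let $D_f$ be the greatest common divisor of the values of an integer polynomial $f$ at integer
points. Our upper bounds come from the next result.

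\begin{theorem}\label{values}
Let $d\geq4$ and let $f\in\Z[x_1,\ldots,x_k]$ be a non-constant polynomial of degree at most $d$ with
$g$ distinct irreducible factors over $\Q$. For every box $\mathcal R\subset\R^k$ with non-empty
interior and all large $B$ we have
\begin{equation}\label{eq:count}
\#\big\{\x\in\Z^k\cap B\mathcal R:\ \Omega(f(\x))\leq\Omega(D_f)+r\big\}
\gg_{f,\mathcal R}B^k(\log B)^{-g}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(I)] $r=d\log g+9d$;
\item[(II)] $k\leq2d$ and $r=C\big(d+\mathcal L(d)\log\|f\|\big)$, where $C$ is an absolute constant.
\end{itemize}
\end{theorem}

Part (I) has the classical shape: a weighted sieve of dimension $g$ loses about $g\log g$ prime
factors, see~\cite[Ch.~10]{HR}, \cite[Ch.~11]{DH} and~\cite{HB}. The new feature is part (II), where
this loss is removed for every polynomial of moderate height. For example, it shows that the
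$k(k-1)/2$ integers $x_i^4-x_j^4$ can be made to have $O(k^2)$ prime factors in total, apart from
those of the fixed divisor, where the classical bound is of order $k^2\log k$.

The classical loss arises because $g$ factors share one level of distribution. We attach a weight to
each factor and do not multiply the weights out. They are replaced by their means, a few at a time, by
the Cauchy--Schwarz inequality, so that factors in different sets of variables need not share their
level. This step adapts the box norms of Gowers~\cite{Go} and the treatment of divisor sums by Green
and Tao~\cite[App.~B--D]{GT}. The individual weights are Selberg's, used in the manner of
Heath-Brown~\cite{HB}. It remains to show that the factors of a polynomial of small height are well
spread among the variables. For this we use the Mahler measure, treating cyclotomic factors
separately, as is customary when counting factors in one variable (see Pinner--Vaaler~\cite{PV}).

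\begin{notation}
The letter $p$ denotes a prime and $\ord_p$ the $p$-adic valuation. The average over a finite set $\G$
is written $\E_\G$. For $G\in\Z[x_1,\ldots,x_k]$ we let $\rho_G(q)$ be the proportion of
$\x\in(\Z/q\Z)^k$ with $G(\x)=0$. The \emph{support} of $G$ is the set of $v$ such that $x_v$ occurs in
$G$, and the \emph{content} of $G$ is the greatest common divisor of its coefficients. Irreducible
polynomials are understood to be non-constant and of content $1$.
\end{notation}

\section{Sieve preliminaries}\label{s:sieve}

We use the fundamental lemma in the following form, see~\cite[Lem.~6.8]{FI}.

\begin{lemma}\label{fund}
Let $\kappa\geq1$, $z\geq2$, and let $s$ be large enough in terms of $\kappa$. Let $P$ be a product of
distinct primes $p\leq z$ and let $\rho$ be multiplicative, with
$0\leq\rho(p)\leq\min\{1/2,\kappa/p\}$ for $p\mid P$. There are $\lambda_l^\pm\in[-1,1]$, supported on
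the divisors $l\leq z^s$ of $P$, such that
$\sum_{l\mid a}\lambda_l^-\leq\mathbf 1_{\gcd(a,P)=1}\leq\sum_{l\mid a}\lambda_l^+$ for all integers $a$,
and
\[
\sum_l\lambda_l^\pm\rho(l)=\big(1+O_\kappa(e^{-s})\big)\prod_{p\mid P}(1-\rho(p)).
\]
\end{lemma}

\begin{lemma}\label{local}
Let $F,G\in\Z[x_1,\ldots,x_k]$ be irreducible and not proportional. Then $\rho_F(p)\ll p^{-1}$,
$\rho_F(p^2)\ll p^{-2}$, and $F,G$ have $O(p^{k-2})$ common zeros modulo $p$. Moreover
\begin{equation}\label{eq:mertens}
\sum_{p\leq y}\rho_F(p)\log p=\log y+O(1)\qquad(y\geq2).
\end{equation}
The implied constants depend on the polynomials.
\end{lemma}

\begin{proof}
The bounds modulo $p$ follow from the Lang--Weil estimate~\cite{LW}. Since $F$ is coprime to a non-zero
partial derivative, it has $O(p^{k-2})$ singular zeros modulo $p$, while each other zero has $p^{k-1}$
lifts to a zero modulo $p^2$. This bounds $\rho_F(p^2)$. The absolutely irreducible factors of $F$ are
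conjugate; let $K$ be the field of definition of one of them. For large $p$ their reductions are
distinct and absolutely irreducible, and the number of those defined over $\mathbb F_p$ is the number
$a(p)$ of prime ideals of $K$ of norm $p$. Hence $\rho_F(p)=a(p)/p+O(p^{-3/2})$ by~\cite{LW}, and
\eqref{eq:mertens} follows from Mertens' theorem for $K$.
\end{proof}

For the rest of this section we fix pairwise non-proportional irreducible polynomials
$F_1,\ldots,F_g\in\Z[x_1,\ldots,x_k]$, with supports $T_1,\ldots,T_g$, and a number $\eta\in(0,1)$. We
let $Q$ be a large integer and put
\[
z:=Q^\eta,\qquad\delta:=2^{-k}.
\]
Implied constants may depend on the fixed data, and on constants implied in the hypotheses, but never
on $Q$.

Call a positive integer \emph{rough} if it is square-free and has no prime factor $p\leq z$. A non-zero
integer of size $Q^{O(1)}$ has $O(1)$ prime factors exceeding $z$, and the sum of $1/q$ over rough
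$q\leq Q^{O(1)}$ is $O(1)$. A \emph{weight of level $L$} attached to an irreducible polynomial $G$, where
$1\leq L\leq Q^2$, is an expression
\[
w(\x)=\sum_{\substack{q\leq L\\ q\text{ rough}}}c(q)\mathbf 1_{q\mid G(\x)},
\qquad c(q)\in\R,\quad c(q)\ll1.
\]
Its \emph{mean} is $\ol w:=\sum_qc(q)\rho_G(q)$, which is $O(1)$.

A \emph{grid} of modulus $M$ is a Cartesian product of finite arithmetic progressions with common
difference $M$, all of whose terms are integers of size $O(Q^6)$. Its \emph{length} is the least number
of terms in one of these progressions. Our grids have length at least $Q$, so $M\ll Q^6$. If a grid in
$\Z^K$ has length $N$, and $q\leq N$ is coprime to $M$, then each residue class modulo $q$ cuts out a
grid of modulus $qM$ and length at least $\lfloor N/q\rfloor$, containing a proportion
\begin{equation}\label{eq:prop}
q^{-K}\big(1+O(q/N)\big)
\end{equation}
of the points. A grid is \emph{good for $G$} if the values of $G$ on it are non-zero and are not
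divisible by any prime $p>z$ that divides the modulus. Weights attached to $G$ are $O(1)$ on such a
grid.

\begin{lemma}\label{short}
Let $G_1,\ldots,G_t$ be fixed pairwise non-proportional irreducible polynomials and let $w_j$ be a
weight of level $L_j$ attached to $G_j$. If $\G$ is a grid of length at least $QL_1\cdots L_t$ which is
good for each $G_j$, then
\[
\E_\G\,w_1\cdots w_t=\ol w_1\cdots\ol w_t+O(1/z).
\]
\end{lemma}

\begin{proof}
Expand both sides as sums over tuples $(q_1,\ldots,q_t)$, and let $q$ be the least common multiple of
a tuple. Each rough $q$ arises $O(1)$ times. Let $M$ be the modulus of $\G$.

If $\gcd(q,M)>1$, the tuple contributes $0$ on the left and $O(1/q)$ on the right. These terms sum to
$O(\sum_{p\mid M,\,p>z}1/p)=O(1/z)$. Now let $\gcd(q,M)=1$. If a prime $p$ divides two of the $q_j$,
then by~\eqref{eq:prop} and Lemma~\ref{local} the tuple contributes $O(1/(pq))$ on each side, and these
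terms sum to $O(\sum_{p>z}p^{-2})=O(1/z)$. If the $q_j$ are pairwise coprime, then~\eqref{eq:prop} and
the Chinese remainder theorem show that the two contributions differ by $O(1/(qQ))$.
\end{proof}

From now on $w_i$ is a weight of level $L_i$ attached to $F_i$. For $A\subset\{1,\ldots,g\}$ we write
$w_A$, $\ol w_A$ and $L_A$ for the products of the $w_i$, $\ol w_i$ and $L_i$ over $i\in A$. A grid is
good for $A$ if it is good for every $F_i$ with $i\in A$.

\begin{lemma}\label{box}
Let $T\subset\{1,\ldots,k\}$ be non-empty and suppose that $T\subset T_i$ for all $i\in A$. Let $\G$ be
good for $A$ and of length at least $QL_A^{2^{|T|}}$. For each $v\in T$ let $b_v:\G\to\R$ be a function
of size $O(1)$ which does not depend on $x_v$. Then
\[
\E_\G\,(w_A-\ol w_A)\prod_{v\in T}b_v\ll z^{-\delta}.
\]
\end{lemma}

\begin{proof}
Let $\G^*\subset\Z^{k+|T|}$ be the grid obtained by replacing each variable $x_v$ with $v\in T$ by two
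copies $x_v^0,x_v^1$. For $\sigma\in\{0,1\}^T$ let $\x^\sigma\in\G$ be the point which uses the copies
$x_v^{\sigma_v}$. Applying the Cauchy--Schwarz inequality once for each $v\in T$ removes the functions
$b_v$ and gives
\[
\Big|\E_\G\,(w_A-\ol w_A)\prod_{v\in T}b_v\Big|^{2^{|T|}}
\ll\E_{\G^*}\prod_{\sigma\in\{0,1\}^T}\big(w_A(\x^\sigma)-\ol w_A\big).
\]
Since $T\subset T_i$, the support of $F_i(\x^\sigma)$ determines $\sigma$. The irreducible polynomials
$F_i(\x^\sigma)$, with $i\in A$ and $\sigma\in\{0,1\}^T$, are therefore pairwise non-proportional, and
$\G^*$ is good for them. For every $E\subset\{0,1\}^T$, Lemma~\ref{short} gives
$\E_{\G^*}\prod_{\sigma\in E}w_A(\x^\sigma)=\ol w_A^{|E|}+O(1/z)$. On expanding the product above, the
main terms cancel and we are left with $O(1/z)$.
\end{proof}

\begin{lemma}\label{condition}
Let $A,S\subset\{1,\ldots,g\}$ be disjoint and let $a,b$ be positive integers with $L_A\leq Q^a$. Let
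$\G$ be good for $A\cup S$ and of length at least $Q^{a+b}$. Suppose that $\phi:\G\to\R$ is $O(1)$, and
that $|\E_{\G'}\phi|\leq\Delta$ for every grid $\G'\subset\G$ of length at least $Q^b$ which is good for
$S$. Then $\E_\G\,\phi\,w_A\ll\Delta+1/z$.
\end{lemma}

\begin{proof}
Expand $w_A$ as a sum over tuples $(q_i)_{i\in A}$ with least common multiple $q\leq Q^a$. Only those
$q$ coprime to the modulus contribute. By Lemma~\ref{local}, the conditions $q_i\mid F_i(\x)$ define
$O(q^{k-1})$ residue classes modulo $q$, and on only $O(q^{k-1}/z)$ of them does a prime factor of $q$
divide some $F_j(\x)$ with $j\in S$. Each remaining class cuts out a grid of length at least $Q^b$ which
is good for $S$. By~\eqref{eq:prop} the tuple contributes $O((\Delta+1/z)/q)$, and we sum over $q$.
\end{proof}

\begin{definition}\label{adm}
A vector $(\theta_1,\ldots,\theta_g)\in(0,1]^g$ is \emph{admissible} if, for some numbering of the
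variables and some partition $\{1,\ldots,g\}=I\sqcup J$, we have
\begin{align}
\sum_{i\in I,\ \max T_i=v}\theta_i&\leq1&&\text{for every }v\in\{1,\ldots,k\},\tag{A}\\
2^{|T|}\sum_{i\in J,\ T_i=T}\theta_i&\leq1&&\text{for every }T\subset\{1,\ldots,k\}.\tag{B}
\end{align}
\end{definition}

No bound is imposed on $\theta_1+\cdots+\theta_g$. Nevertheless, weights of levels $Q^{\theta_i}$ behave
independently.

\begin{proposition}\label{indep}
Let $(\theta_i)$ be admissible and let $1\leq i_0\leq g$. Suppose that $L_i=Q^{\theta_i}$ for
$i\neq i_0$ and that $L_{i_0}=Q^2$. If $\G$ has length at least $Q^5$ and is good for every $F_i$, then
\[
\E_\G\,w_1\cdots w_g=\ol w_1\cdots\ol w_g+O(z^{-\delta}).
\]
\end{proposition}

\begin{proof}
Put $S=\{1,\ldots,g\}\setminus\{i_0\}$. Let $I_v$ and $J_v$ consist of the indices $i$ with
$\max T_i=v$ in $I\cap S$ and in $J\cap S$ respectively. The function
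$\Phi_v:=\prod_{u\leq v}w_{I_u}w_{J_u}$ is $O(1)$ on $\G$ and depends only on $x_1,\ldots,x_v$. We have
$\Phi_0=1$ and $\Phi_k=w_S$.

First let $\G''\subset\G$ be good for $J_v$ and of length at least $Q^2$. We claim that
\begin{equation}\label{eq:step1}
\E_{\G''}\,\Phi_{v-1}(w_{J_v}-\ol w_{J_v})\ll z^{-\delta}.
\end{equation}
List the distinct supports occurring in $J_v$ as $U_1,\ldots,U_s$, with $|U_1|\leq\cdots\leq|U_s|$, and
let $A_j=\{i\in J_v:T_i=U_j\}$. Then
\[
w_{J_v}-\ol w_{J_v}=\sum_{j=1}^s w_{A_1}\cdots w_{A_{j-1}}\,(w_{A_j}-\ol w_{A_j})\,
\ol w_{A_{j+1}}\cdots\ol w_{A_s}.
\]
We have $v\in U_j$, and $U_j\not\subset U_l$ for $l<j$. Hence each of
$\Phi_{v-1},w_{A_1},\ldots,w_{A_{j-1}}$ is independent of some variable indexed by $U_j$. By (B),
Lemma~\ref{box} applies with $T=U_j$ and $A=A_j$, and~\eqref{eq:step1} follows.

Next let $\G'\subset\G$ be good for $S$ and of length at least $Q^3$. By (A) we have $L_{I_v}\leq Q$.
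We apply Lemma~\ref{condition} to the sets $I_v,J_v$ and the function in~\eqref{eq:step1}, with
$(a,b)=(1,2)$, and then Lemma~\ref{box} with $T=\{v\}$ and $A=I_v$. This gives
\[
\E_{\G'}\Phi_v=\ol w_{J_v}\,\E_{\G'}\Phi_{v-1}w_{I_v}+O(z^{-\delta})
=\ol w_{J_v}\ol w_{I_v}\,\E_{\G'}\Phi_{v-1}+O(z^{-\delta}).
\]
By induction on $v$ we obtain $\E_{\G'}(w_S-\ol w_S)\ll z^{-\delta}$.

Finally, Lemma~\ref{condition} with $A=\{i_0\}$ and $(a,b)=(2,3)$ shows that
$\E_\G\,w_{i_0}(w_S-\ol w_S)\ll z^{-\delta}$, while $\E_\G\,w_{i_0}=\ol w_{i_0}+O(1/z)$ by
Lemma~\ref{short}.
\end{proof}

It remains to choose the weights.

\begin{lemma}\label{selberg}
Fix an irreducible polynomial $F$ and $\theta\in(6\eta,1]$, and put
$\omega(\x)=\#\{z<p\leq Q:p\mid F(\x)\}$. For large $Q$ there is a non-negative weight $w$ of level
$Q^\theta$ attached to $F$ such that $w^*=w\omega$ is a weight of level $Q^2$, and
\[
\ol w\geq1,\qquad 0\leq\ol{w^*}\leq\big(\log(1/\theta)+2.1\big)\ol w.
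\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_F$, $y=Q^{\theta/6}$, $\xi_p=\mathbf 1_{p\mid F(\x)}$ and
$\psi_p=(\rho(p)-\xi_p)/(1-\rho(p))$. Below, $q$ runs over the square-free products of primes in
$(z,y]$. Put
\[
\tau(q)=\max\Big\{0,1-\frac{\log q}{3\log y}\Big\},\qquad
\gamma(q)=\prod_{p\mid q}\frac{\rho(p)}{1-\rho(p)},\qquad Z=\sum_q\gamma(q),
\]
and take $w=\lambda^2$, where $\lambda=\sum_q\tau(q)\prod_{p\mid q}\psi_p$. As a polynomial in the
$\xi_p$, the sum $\lambda$ has coefficients of modulus at most
$Z=\prod_{z<p\leq y}(1-\rho(p))^{-1}\ll1$, so it is a weight of level $y^3$. Multiplying out and using
$\xi_p^2=\xi_p$ expresses $w$ and $w^*$ as weights of the stated levels.

Their means are the expectations $\mathbf E$ obtained by treating the $\xi_p$ as independent
$\{0,1\}$-valued random variables with means $\rho(p)$. Then $\mathbf E\psi_p=0$ and
$\mathbf E\psi_p^2=\gamma(p)$, so that $\ol w=\sum_q\tau(q)^2\gamma(q)\geq1$. Under the probability
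measure $\gamma(q)/Z$, the event $p\mid q$ has probability $\rho(p)$. By~\eqref{eq:mertens} the average
of $\tau$ is therefore at least $2/3-o(1)$ as $Q\to\infty$, whence $\ol w\geq(4/9-o(1))Z$.

If $z<p\leq y$, then $\psi_p=-1$ when $\xi_p=1$, and so
\[
\mathbf E\,\xi_p\lambda^2=\rho(p)\sum_{q:\,p\nmid q}\big(\tau(q)-\tau(pq)\big)^2\gamma(q)
\leq\rho(p)\frac{\log p}{9\log y}\,Z.
\]
These primes contribute at most $(1/9+o(1))Z\leq(1/4+o(1))\ol w$ to $\ol{w^*}$. If $y<p\leq Q$, then
$\mathbf E\,\xi_p\lambda^2=\rho(p)\ol w$, and by~\eqref{eq:mertens} these primes contribute
$(\log(6/\theta)+o(1))\ol w$. Since $1/4+\log6<2.1$, the lemma follows.
\end{proof}

\section{Height preliminaries}

In this section implied constants are absolute unless indicated by a subscript. The logarithmic Mahler
measure $\m(F)$ of a non-zero polynomial is the mean of $\log|F|$ over the torus
$|x_1|=\cdots=|x_k|=1$; integrals over tori are normalised to be means. We recall that
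$\m(FG)=\m(F)+\m(G)$, that $\m(F)\geq0$ for integer polynomials, and that $\exp\m(F)$ is at most the
Euclidean norm of the coefficient vector.

Call an irreducible $F\in\Z[x_1,\ldots,x_k]$ \emph{cyclotomic} if it divides the difference of two
distinct monomials. In particular the variables are cyclotomic.

\begin{lemma}\label{cyclo}
A cyclotomic polynomial of degree $d$ involves at most $2d$ variables. Up to sign, there are at most
$2^{8d}$ of them with a given support.
\end{lemma}

\begin{proof}
A difference of two distinct monomials is, up to sign and a monomial factor, a product of polynomials
$N^{\varphi(j)}C_j(M/N)$. Here $C_j$ is the $j$-th cyclotomic polynomial in one variable, and $M,N$ are
coprime monomials such that the exponent vector of $M/N$ is primitive. These polynomials are
irreducible, as one sees by an invertible monomial substitution taking $M/N$ to $x_1$. If such a
polynomial has degree $d$, then $\deg M$, $\deg N$ and $\varphi(j)$ are at most $d$, so that $j\leq2d^2$.
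On a given support there are at most $\binom{3d}{d}\leq8^d$ choices for each of $M$ and $N$. Allowing
also for a single variable, the count is at most $1+2d^2\cdot64^d\leq2^{8d}$.
\end{proof}

Bounds of Dobrowolski type in several variables are due to Amoroso and David~\cite{AD}; see also
Amoroso~\cite{Am}. We need one that is uniform in $k$, and deduce it from the following theorem of
Amoroso and Zannier~\cite{AZ}. If $K/\Q$ is abelian, $\alpha\neq0$ is algebraic and not a root of unity,
and $D=[K(\alpha):K]$, then the absolute logarithmic Weil height satisfies
\begin{equation}\label{eq:AZ}
D\,h(\alpha)\gg\Big(\frac{\log\log5D}{\log2D}\Big)^{13}.
\end{equation}

\begin{lemma}\label{lehmer}
If $F\in\Z[x_1,\ldots,x_k]$ is irreducible of degree $d$ and not cyclotomic, then
$\m(F)\gg(\log2d)^{-13}$.
\end{lemma}

\begin{proof}
We may assume that $x_1$ occurs in $F$. By Laurent's theorem~\cite{La}, the torsion points on the
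hypersurface $F=0$ of $\mathbb G_{\mathrm m}^k$ lie in finitely many torsion translates of subtori
contained in that hypersurface. None has dimension $k-1$, because $F$ is not cyclotomic. Their
projections to the last $k-1$ coordinates are thus not Zariski dense. Also $x_1\nmid F$. Hence there is
a non-zero $G\in\Z[x_2,\ldots,x_k]$ with the following property: if $\zeta$ is a vector of $k-1$ roots of
unity and $G(\zeta)\neq0$, then $F(t,\zeta)$ has a root $\alpha$ which is neither zero nor a root of
unity.

For such $\zeta$ put $K=\Q(\zeta)$ and $D=[K(\alpha):K]\leq d$. The integer polynomial
$\prod_{\sigma\in\mathrm{Gal}(K/\Q)}F(t,\sigma\zeta)$ has at least $[K:\Q]D$ roots conjugate to $\alpha$,
counted with multiplicity, so its Mahler measure is at least $[K:\Q]Dh(\alpha)$. By~\eqref{eq:AZ}, the
average of $\m(F(t,\zeta))$ over the Galois orbit of $\zeta$ is at least $c(\log2d)^{-13}$, where $c>0$
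is absolute.

The same bound follows for the average over all vectors $\zeta$ of $l$-th roots of unity with
$G(\zeta)\neq0$. It remains true if $\m(F(t,\zeta))$ is replaced by the larger, continuous function
$\int_{|t|=1}\log(|F(t,\zeta)|+\epsilon)$, where $\epsilon>0$. The condition $G(\zeta)\neq0$ excludes a
proportion $O_G(1/l)$ of the vectors, so the rest equidistribute in the torus. We conclude by letting
$l\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{support}
If an integer polynomial $F$ of degree $d\geq1$ involves exactly $s$ variables, then
$\log s\leq2\m(F)+O(d)$.
\end{lemma}

\begin{proof}
Let the variables be $x_1,\ldots,x_s$ and put $G(\x,\y)=\sum_vy_v\,\partial_vF(\x)$. By a theorem of
Rodriguez-Villegas, Toledano and Vaaler~\cite{RTV}, every non-zero complex linear form satisfies
$\m(\sum a_vy_v)=\frac12\log\sum|a_v|^2+O(1)$, uniformly in the number of variables. Each $\partial_vF$ is
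a non-zero integer polynomial, so the inequality of arithmetic and geometric means gives
\[
\m(G)\geq\frac12\log s+\frac1s\sum_v\m(\partial_vF)-O(1)\geq\frac12\log s-O(1).
\]
On the other hand, $G(\x,\y)$ is the coefficient of $t$ in $F(\x+t\y)$. The linear coefficient of a
polynomial $P(t)$ of degree at most $d$ has modulus at most $d\exp\m(P)$. Integrating, and using the
invariance of the measure under rotations, we find
\[
\m(G)\leq\log d+\iint\log\big|F\big((1+y_1)x_1,\ldots,(1+y_s)x_s\big)\big|\,\mathrm d\x\,\mathrm d\y.
\]
By Jensen's formula the inner integral is a non-decreasing function of each $|1+y_v|\leq2$, so it is at
most $\m(F(2\x))$. The same formula, applied to $t\mapsto F(t\x)$, shows that
$\m(F(2\x))\leq\m(F)+d\log2$.
\end{proof}

We turn to fixed divisors. The first assertion below is due to Nagell, see~\cite{Sc}.

\begin{lemma}\label{fixeddiv}
Let $f\in\Z[x_1,\ldots,x_k]$ be non-zero, of degree at most $d$ and content $c$. Then $D_f$ divides
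$d!\,c$. If $d\geq4$ and $\log\|f\|\leq\sqrt d$, then $\Omega(D_f)\ll_kd$.
\end{lemma}

\begin{proof}
The integer-valued polynomial $f/D_f$ is an integer combination of products
$\binom{x_1}{a_1}\cdots\binom{x_k}{a_k}$ with $\sum a_v\leq d$. Hence $d!f/D_f$ has integer coefficients,
which proves the first assertion.

For the second we may assume $c=1$, as $\Omega(c)\ll\sqrt d$. Let $L$ be the sum of the moduli of the
coefficients of $f$, so that $\log L\ll_k\sqrt d$, and let $u$ be the order of vanishing of $f$ at
$\mathbf 1=(1,\ldots,1)$. For real $t_v$ with $|t_v|\leq u/(8d)$, the entire function
$\zeta\mapsto f(e^{i\zeta t_1},\ldots,e^{i\zeta t_k})$ vanishes to order at least $u$ at $0$ and has modulus
at most $Le^u$ on $|\zeta|=8$. By Schwarz's lemma its modulus at $\zeta=1$ is at most $Le^{-u}$.
Therefore
\[
0\leq\m(f)\leq\log L-u\Big(\frac{u}{8\pi d}\Big)^k,
\]
and so $u\ll_kd^{1-\beta}$ with $\beta=1/(2k+2)$.

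Let $a\neq0$ be the coefficient of a monomial of degree $u$ in $f(\mathbf 1+\y)$. Then $|a|\leq2^dL$, so
$\Omega(a)\ll_kd$. We claim that for odd $p$ the exponent $j=\ord_p(D_f)$ is at most $2u+2\ord_p(a)$. We
may assume $j>u$. Let $G$ be the sum of the terms of degree less than $j$ in $f(\mathbf 1+p\y)$. The
omitted terms are divisible by $p^j$, hence $p^j\mid D_G$. As $p^ua$ is a coefficient of $G$, the first
assertion gives $j\leq\ord_p(j!)+u+\ord_p(a)$, and the claim follows from $\ord_p(j!)\leq j/2$. Using the
claim for odd $p\leq d^\beta$, and $D_f\mid d!$ for the other primes, we obtain
\[
\Omega(D_f)\leq d+2ud^\beta+2\Omega(a)+\sum_{d^\beta<p\leq d}\frac{d}{p-1}\ll_kd.\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{values}}

Write $f=c\prod_{i=1}^gF_i^{\nu_i}$, where $c\in\Z$ and the $F_i$ are irreducible and pairwise
non-proportional. Let $F_i$ have degree $d_i$ and support $T_i$, so that $\sum\nu_id_i\leq d$.

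\begin{proposition}\label{sieve}
If $(\theta_i)$ is admissible, then~\eqref{eq:count} holds with
$r=9d+\sum_i\nu_i\log(1/\theta_i)$, the implied constant depending also on the $\theta_i$.
\end{proposition}

\begin{proof}
Let $W$ be the product of $p^{1+\ord_p(D_f)}$ over the primes with $p\leq2d$ or $p\mid D_f$. By the
Chinese remainder theorem there is a residue class modulo $W$ on which
\begin{equation}\label{eq:W}
\ord_p(f(\x))=\ord_p(D_f)\qquad\text{for all }p\mid W.
\end{equation}
In particular $f$ has no zero in this class. Its points in $B\mathcal R$ form a product $\G$ of
progressions, the shortest of which has $N\asymp B$ terms. We put $Q=\lfloor N^{1/6}\rfloor$ and adopt the
conventions of Section~\ref{s:sieve}, with a constant $\eta<\min_i\theta_i/6$ to be chosen below. Thus
$\G$ is a grid of length at least $Q^6$. We take $B$ so large that $z>W$.

Let $P$ be the product of the primes $p\leq z$ not dividing $W$. These primes do not divide $c$, so
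$\rho_f(p)\leq d/p<1/2$. Since $\rho_f(p)\leq\sum_i\rho_{F_i}(p)$, it follows from~\eqref{eq:mertens} that
\[
\Pi:=\prod_{p\mid P}(1-\rho_f(p))\gg(\log B)^{-g},\qquad\sum_{l\mid P}\rho_f(l)\ll(\log B)^g.
\]
Let $\omega_i,w_i,w_i^*$ be given by Lemma~\ref{selberg} for $F_i$ and $\theta_i$, and put
$w=w_1\cdots w_g$. For $l\mid P$ with $l\leq Q$, each residue class modulo $l$ cuts out of $\G$ a grid of
length at least $Q^5$. This grid is good for every $F_i$, since its modulus has no prime factor
exceeding $z$. Proposition~\ref{indep} and~\eqref{eq:prop} give
\[
\E_\G\,\mathbf 1_{l\mid f(\x)}\,w=\rho_f(l)\big(\ol w_1\cdots\ol w_g+O(z^{-\delta})\big),
\]
and the same holds with any one $w_i$ replaced by $w_i^*$.

Let $\chi$ be the indicator function of $\gcd(f(\x),P)=1$. All these weights are non-negative, so
Lemma~\ref{fund}, with $\kappa=d$ and $s=1/\eta$, shows that as $B\to\infty$,
\begin{align*}
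\E_\G\,\chi w&=\big(1+O_d(e^{-1/\eta})\big)\,\Pi\prod_j\ol w_j+o(\Pi),\\
\E_\G\,\chi w\omega_i&=\big(1+O_d(e^{-1/\eta})\big)\,\Pi\,\ol{w_i^*}\prod_{j\neq i}\ol w_j+o(\Pi).
\end{align*}
The constants in $O_d$ do not depend on $\eta$. By Lemma~\ref{selberg} we can therefore fix $\eta$ so
small that, for large $B$,
\[
\E_\G\,\chi w\geq\Pi/2,\qquad
\E_\G\,\chi w\omega_i\leq\big(\log(1/\theta_i)+5/2\big)\E_\G\,\chi w\quad(1\leq i\leq g).
\]
Hence
\[
\E_\G\,\chi w\sum_i\nu_i\big(\log(1/\theta_i)+3-\omega_i\big)\geq\Pi/4.
\]
As $0\leq w\ll1$, a proportion $\gg\Pi$ of the points of $\G$ satisfy
\begin{equation}\label{eq:middle}
\chi(\x)=1,\qquad\sum_i\nu_i\omega_i(\x)\leq3d+\sum_i\nu_i\log(1/\theta_i).
\end{equation}
We discard the points at which $p^2\mid F_i(\x)$ for some $i$ and some $p\in(z,Q]$. By
Lemma~\ref{local} and~\eqref{eq:prop} their proportion is $O(1/z)=o(\Pi)$.

At each remaining point, the primes $p\leq z$ contribute exactly $\Omega(D_f)$ to $\Omega(f(\x))$,
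by~\eqref{eq:W}. The primes in $(z,Q]$ contribute the sum bounded in~\eqref{eq:middle}. Since
$F_i(\x)\ll Q^{6d_i}$, the primes $p>Q$ contribute at most $6\sum\nu_id_i\leq6d$ when $B$ is large.
\end{proof}

The vector with all $\theta_i=1/g$ is admissible, with $J$ empty. This proves part (I) of
Theorem~\ref{values}, and also part (II) when $\log\|f\|>d$, since $g\leq d$. The rest of part (II)
follows from Proposition~\ref{sieve} and the next result.

\begin{proposition}\label{levels}
Suppose that $k\leq2d$ and that $h:=\log\|f\|\leq d$. Then there is an admissible vector with
\[
\sum_i\nu_i\log(1/\theta_i)\ll d+h\mathcal L(d),
\]
where the implied constant is absolute.
\end{proposition}

\begin{proof}
Let $J$ index the cyclotomic factors and $I$ the others. For $i\in J$ take $\theta_i=2^{-11d_i}$. By
Lemma~\ref{cyclo}, the left side of (B) is at most $\sum_{j\geq1}2^{2j}2^{8j}2^{-11j}=1$. These indices
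contribute $O(d)$ to our sum.

Write $\m_i=\m(F_i)$, and let $V$ be a set of $v$ variables. View $f$ as a polynomial in the variables
outside $V$ and take one of its non-zero coefficients. This is an integer polynomial in the variables
of $V$, with at most $\binom{d+v}{v}$ terms and with coefficients of modulus at most $\|f\|$. It is
divisible by $\prod_{T_i\subset V}F_i^{\nu_i}$. Since
\[
\binom{d+v}{v}=\sum_j\binom dj\binom vj\leq\sum_j\frac{(dv)^j}{j!^2}\leq\exp\big(2\sqrt{dv}\big),
\]
a comparison of Mahler measures gives
\begin{equation}\label{eq:subset}
\sum_{i:\,T_i\subset V}\nu_i\m_i\leq h+\sqrt{dv}\leq3d.
\end{equation}

We now number the variables, starting from the last. Suppose that a set $V$ of $v$ variables is still
unnumbered. By~\eqref{eq:subset},
\[
\sum_{u\in V}\ \sum_{i\in I:\ u\in T_i\subset V}\frac{\m_i}{|T_i|}
=\sum_{i\in I:\ T_i\subset V}\m_i\leq3d.
\]
We give the number $v$ to a variable $u$ whose inner sum is at most $3d/v$, and continue. When all the
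variables are numbered, put
\[
v_i=\max T_i,\qquad\theta_i=\frac{v_i\m_i}{3d\,|T_i|}\qquad(i\in I).
\]
These numbers are positive by Lemma~\ref{lehmer} and satisfy (A) by construction. Thus $(\theta_i)$ is
admissible.

For $1\leq v\leq k$ let $\ell_v=\log(6d/v)>1$ and $\Psi_v=\ell_v(\log2\ell_v)^{13}$, and put
$\Psi_{k+1}=0$. Lemmas~\ref{lehmer} and~\ref{support} show that, for $i\in I$,
\[
\log(1/\theta_i)\leq\log|T_i|-\log\m_i+\ell_{v_i}\leq2\m_i+O(d_i)+\ell_{v_i}.
\]
If $\ell_{v_i}>d_i$, then Lemma~\ref{lehmer} gives $\m_i\gg(\log2\ell_{v_i})^{-13}$, that is,
$\ell_{v_i}\ll\m_i\Psi_{v_i}$. In all cases, therefore, $\log(1/\theta_i)\ll d_i+\m_i\Psi_{v_i}$. The
sequence $\Psi_v$ is decreasing, so partial summation and~\eqref{eq:subset} yield
\begin{align*}
\sum_{i\in I}\nu_i\m_i\Psi_{v_i}
&=\sum_{v=1}^k(\Psi_v-\Psi_{v+1})\sum_{i\in I:\ v_i\leq v}\nu_i\m_i\\
&\leq\sum_{v=1}^k(\Psi_v-\Psi_{v+1})\big(h+\sqrt{dv}\big)
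=h\Psi_1+\sqrt d\,\sum_{v=1}^k\big(\sqrt v-\sqrt{v-1}\big)\Psi_v.
\end{align*}
We have $\Psi_1\ll\mathcal L(d)$ and $\Psi_v\ll(d/v)^{1/4}$. The last term is thus
$\ll\sum_{v\leq2d}(d/v)^{3/4}\ll d$, which completes the proof.
\end{proof}

\section{The proof of Theorems~\ref{main},~\ref{fixed} and~\ref{two}}

The restriction on $k$ in Theorem~\ref{values} is harmless, because superfluous parameters can be
removed without increasing the height.

\begin{lemma}\label{reduce}
Given a parametrisation of $X$, one can set all but at most $2\deg(f)$ of the variables equal to zero
and still have a parametrisation of $X$.
\end{lemma}

\begin{proof}
Let $d_0$ be the degree of the $f_i$. The closure of the image of
$(f_0,\ldots,f_n):\mathbb A^{m+1}\to\mathbb A^{n+1}$ is the affine cone over $X$. It is irreducible, of
some dimension $t\leq n+1$, so the Jacobian matrix has a non-zero $t\times t$ minor $\Delta$, of degree
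$t(d_0-1)$. Keep the $t$ variables with respect to which the derivatives in $\Delta$ are taken, together
with those occurring in one monomial of $\Delta f$. Their number is at most
$td_0+\deg(f)\leq2\deg(f)$. When the other variables are set to zero, both $f$ and $\Delta$ remain
non-zero. The restricted map thus has generic rank at least $t$, so it still dominates the cone.
\end{proof}

Let $X$ have a parametrisation with $\deg(f)\leq d$. By Lemma~\ref{reduce} we may assume that it has
$k\leq\min\{m+1,2d\}$ variables. A hypersurface in $\mathbb A^k$ contains $O(B^{k-1})$ points of
$\Z^k\cap B\mathcal R$, so the points counted in~\eqref{eq:count}, as $B$ varies, are Zariski dense in
$\mathbb A^k$. Their images are then Zariski dense in $X$. Removing a common factor from the coordinates
$f_i(\x)$ cannot increase the number of prime factors of their product. Theorem~\ref{values} therefore
gives
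\begin{equation}\label{eq:upper}
r(X)\leq\Omega(D_f)+\min\Big\{d\log d+9d,\ C\big(d+\mathcal L(d)\log\|f\|\big)\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{two}]
Legendre's formula and Mertens' theorem show that
\begin{equation}\label{eq:fact}
\Omega(j!)=j\log\log j+O(j)\qquad(j\geq2).
\end{equation}
The content of $f$ is at most $H$, so Lemma~\ref{fixeddiv} gives
$\Omega(D_f)\leq d\log\log d+(\log H)/\log2+O(d)$. With~\eqref{eq:upper} this proves the upper bound.

For the lower bound, let $k\geq2$ be the largest integer with $1+k(k+1)/2\leq d$, and let
$a=\lfloor(\log H)/\log2\rfloor$. Put $x_0=0$, and let $X$ be the linear subspace parametrised by the
following forms in $x_1,\ldots,x_k$:
\[
2^ax_1\qquad\text{and}\qquad x_j-x_i\quad(0\leq i<j\leq k).
\]
Their product is
\[
f=2^ax_1\det\big(x_i^j\big)_{0\leq i,j\leq k}
=2^a\,1!\,2!\cdots k!\;x_1\det\left(\binom{x_i}{j}\right)_{0\leq i,j\leq k}.
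\]
The first expression shows that $\|f\|=2^a\leq H$. Since $x_1,\ldots,x_k$ are themselves among the forms,
every integer coordinate vector of a point of $X$ is the image of some $\x\in\Z^k$. The second expression
and~\eqref{eq:fact} then give
\[
r(X)\geq a+\sum_{j\leq k}\Omega(j!)=a+\frac{k^2}{2}\log\log k+O(k^2)
=\frac{\log H}{\log2}+d\log\log d+O(d),
\]
because $k^2/2=d+O(\sqrt d)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{fixed}]
Since $\mathcal L(d)\ll d$, the upper bound in Theorem~\ref{main} follows from Theorem~\ref{two}. The
lower bound is the case $H=1$ of the example above.

In Theorem~\ref{fixed}, suppose first that $\log\|f\|\leq\sqrt d$. Then $\mathcal L(d)\log\|f\|\ll d$, and
\eqref{eq:upper} and Lemma~\ref{fixeddiv} give $r(X)\ll_md$. If $\log\|f\|>\sqrt d$, then
Theorem~\ref{two} gives $r(X)\ll\log\|f\|+d\log d\ll d\log\|f\|$.
\end{proof}

\begin{remark}
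Theorem~\ref{values}(I) and Lemma~\ref{fixeddiv} also give the explicit bound
\[
r(X)\leq\Omega(c)+\Omega(d!)+d\log d+9d,
\]
which involves the content $c$ of $f$ but not its height. This uniformity yields finite saturation for
some varieties that are not unirational. Let $Y\subset\P^a$ be any variety with $Y(\Q)$ Zariski dense,
for instance an elliptic curve of positive rank. On $Y\times\P^1$ put
$G=\sum_{j=0}^ay_js^jt^{a-j}$, $G_1=t^{a+1}G$ and $G_2=s^{a+1}G$. To each monomial $y_js^bt^{2a+1-b}$ add
$G_2$ if $b\leq a$ and $G_1$ otherwise. Together with $G_1$ and $G_2$, these sums span all forms of
bidegree $(1,2a+1)$, so they define an embedding of $Y\times\P^1$. For coprime integers $y_0,\ldots,y_a$,
each of them becomes a binary form of content $1$. By Gauss's lemma the fibres above $Y(\Q)$ have
uniformly bounded saturation, and hence $Y\times\P^1$ has finite saturation in this embedding.
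\end{remark}

\end{document}
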